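\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\PP}{{\cal P}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\gap}{{\rm gap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\newtheorem{prb}[thm]{Problem}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title{The Spectral Gap of Random Transpositions on Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transposition graph on Dyck paths of length $2n$ is shown to have
spectral gap exactly $n$, as conjectured by Najmias and Tetali.
\end{abstract}

\section{Introduction}

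\subsection{Outline}

Let $X$ be a set of words of equal length in the letters $U$ and $D$.
Join two words of $X$ by an edge if they differ by the exchange of one $U$
with one $D$, in arbitrary positions. The {\em Laplacian} of this graph is
$$
(LF)(w)=\sum_{w'\sim w}\big(F(w)-F(w')\big),
$$
and the {\em spectral gap} $\gap(X)$ is its least eigenvalue on functions
of mean zero. We are mainly concerned with the set $\DD_n$ of {\em Dyck
words}: those with $n$ letters of each kind, in which no prefix has more
$D$'s than $U$'s. Its graph is the basis exchange graph of the Catalan
matroid~\cite{Ar}. The {\em random transposition chain} on $\DD_n$ picks two
positions at random and exchanges their letters, provided that the result
lies in $\DD_n$. Its transition matrix is $I-L/\binom{2n}{2}$.

\medskip

Without the condition on prefixes this is the Bernoulli--Laplace model.
That model is diagonalized by the symmetric group, and its gap is
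$2n$~\cite{DS}. The condition on prefixes destroys this symmetry. Cohen,
Tetali and Yeliussizov~\cite{CTY} proved that the chain on $\DD_n$ mixes in
$O(n^2\log n)$ steps. The general theorem on matroids in~\cite{ALOV} concerns
the down-up walk, which has different edge weights, and a direct comparison
with it loses a factor of order $n$. Najmias and Tetali~\cite{NT} recently
showed that the mixing time has order $n\log n$, and that
$$
\frac{n+6}{3}\le \gap(\DD_n)\le n\qquad(n\ge 3).
$$
In this paper it is proved that their upper bound is the exact value.

\medskip

The proof is an induction on the first letter of a word, in the manner
of~\cite{LY,JSTV}. The difficulty is that words beginning with $U$ have
unequal numbers of neighbors beginning with $D$, and this produces an error
term. We therefore prove a Poincar\'e inequality with a remainder, which
controls precisely this term. With a suitable constant, the stronger
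inequality reproduces itself. Three ingredients are taken from~\cite{NT}: the
eigenfunction which gives the upper bound, the partition of the edges into
cliques, and the use of symmetry between interchangeable positions.

\bigskip

Our results are stated in the next two subsections, and notation is fixed in
Section~\ref{s.prelim}. The induction step is carried out for abstract graphs
in Section~\ref{s.split}. It is specialized to ballot words in
Section~\ref{s.ballot}, and their gap is found in Section~\ref{s.gap}. The
eigenspace is determined in Section~\ref{s.mult}. Other boundaries are
treated in Section~\ref{s.steep}, and Section~\ref{s.ex} contains examples.
The initial case of the induction is computed in the Appendix
(Section~\ref{s.app}).

\subsection{Main Results: Dyck and Ballot Words}

The following conjecture was supported by computations for $n\le 19$.

\begin{con}\label{c.NT}{\rm (Najmias--Tetali~\cite[\S 6]{NT})}
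For every $n\ge 2$, $\gap(\DD_n)=n$.
\end{con}

Regard a word as a path, with $U$ a step up and $D$ a step down. For
$a,k\ge0$ let $\PP(a,k)$ be the set of words with $k$ letters $U$ and $a+k$
letters $D$ which, when started at height $a$, never go below height $0$.
We call them {\em ballot words}. Thus $\DD_n=\PP(0,n)$.

\begin{thm}\label{m.gap}{\rm (see Corollary~\ref{t.gap})}
If $k\ge1$ and $a+k\ge2$ then
$$
\gap(\PP(a,k))=a+k.
$$
In particular, Conjecture~\ref{c.NT} holds.
\end{thm}

Hence the second largest eigenvalue of the random transposition chain on
$\DD_n$ is $1-1/(2n-1)$.

Let $\chi_i(w)$ be $1$ if the $i$-th letter of $w$ is $U$, and $0$ otherwise.

\begin{thm}\label{m.mult}{\rm (see Theorem~\ref{t.mult})}
For $n\ge3$ the eigenvalue $n$ of $\DD_n$ has multiplicity two. Its
eigenspace is spanned by $\chi_2-\chi_3$ and $\chi_{2n-2}-\chi_{2n-1}$.
\end{thm}

\subsection{Main Results: Other Boundaries}

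For integers $c_1\le\dots\le c_k$, let $X_l(c_1,\dots,c_k)$ be the set of
words with $k$ letters $U$ and $l$ letters $D$ in which, for each $i$, at
most $c_i$ letters $D$ precede the $i$-th $U$. These are the bases of a
Schubert matroid.

\begin{thm}\label{m.steep}{\rm (see Proposition~\ref{t.steep})}
If $1\le c_1\le\dots\le c_k=l$ and $c_i+k-i\ge l+1$ for all $i<k$, then
$$
\gap(X_l(c_1,\dots,c_k))\ge l+1.
$$
\end{thm}

This determines the order of the gap for Fuss--Catalan words; see
Corollary~\ref{t.fuss}.

\section{Preliminaries}\label{s.prelim}

Let $X$ be a finite graph, with Laplacian $L$. All functions are real. The
mean $\bar F$, the inner product $\langle F,G\rangle=\overline{FG}$, the
variance and the covariance refer to the uniform probability measure on the
domain of the functions. For $n>0$ let
$$
\EE(F):=\frac1{|X|}\sum_{\{w,w'\}\ {\rm edge}}(F(w)-F(w'))^2
=\langle F,LF\rangle,
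\qquad
Q_n(F):=\frac{\EE(F)}{n}-\Var(F).
$$
Then $\gap(X)\ge n$ if and only if $Q_n\ge0$. In that case the zeros of $Q_n$
are the sums of a constant and a solution of $LF=nF$. On a graph with one
vertex $Q_n=0$.

\begin{df}
Let $\Gamma\ge0$. A function $e$ on $X$ is {\em $(n,\Gamma)$-controlled} if,
for every function $F$ on $X$,
$$
Q_n(F)\ge0\qquad\mbox{and}\qquad \Cov(e,F)^2\le\Gamma\,Q_n(F).
$$
\end{df}

We shall use two forms of the Cauchy--Schwarz inequality.

\begin{fac}\label{f.cs}
If $\Gamma_i,Q_i\ge0$ and $\alpha_i^2\le\Gamma_iQ_i$ for all $i$, then
$(\sum\alpha_i)^2\le(\sum\Gamma_i)(\sum Q_i)$.
\end{fac}

\begin{fac}\label{f.dual}
Let $W$ be an $L$-invariant space of functions of mean zero, on which $L-n$
is positive definite. Let $e_W$ denote the orthogonal projection of a
function $e$ to $W$. Then
$$
\Cov(e,F)^2\le n\,\langle e_W,(L-n)^{-1}e_W\rangle\;Q_n(F)
\qquad(\forall F\in W).
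$$
\end{fac}

The next fact is the standard Collatz--Wielandt bound.

\begin{fac}\label{f.pf}
Let $A$ be a real symmetric matrix with nonpositive off-diagonal entries. If
$A\varphi\ge\mu\varphi$ entrywise for some vector $\varphi$ with positive
entries, then all the eigenvalues of $A$ are at least $\mu$.
\end{fac}

\section{Splittings}\label{s.split}

\subsection{The Basic Inequality}

Let $k\ge1$ and $n\ge2$. A {\em $(k,n)$-splitting} of a graph $X$ is a
partition of its vertices into nonempty sets $T$ and $B$ with the following
two properties.

\begin{itemize}
\item[$(S1)$] {\it Every vertex of $B$ has exactly $k$ neighbors in $T$.}
\item[$(S2)$] {\it For $v\in T$, the neighbors of $v$ in $B$ form a clique
$K_v$, whose size $d(v)$ satisfies $1\le d(v)\le n-1$. Every edge inside $B$
lies in $K_v$ for exactly one $v$.}
\end{itemize}

We view $T$ and $B$ as induced subgraphs, and put
$$
p:=|T|/|X|,\qquad q:=|B|/|X|,\qquad x:=\bar d,\qquad \sigma:=k+x.
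$$
Counting the edges between $T$ and $B$ gives
\begin{equation}\label{e.pq}
px=kq,\qquad p=k/\sigma,\qquad q=x/\sigma.
\end{equation}
Given a function $F$ on $X$, we always write
$$
g:=F|_T,\qquad f:=F|_B,\qquad \Delta:=\bar g-\bar f,\qquad
u:=\Cov(d,g)/x.
$$
For $v\in T$ let
$$
Y_v:=\sum_{w\in K_v}(g(v)-f(w)),\qquad
\rho_v:=\Big(1-\frac{d(v)}{n-1}\Big)\sum_{w\in K_v}(g(v)-f(w))^2
+\frac{Y_v^2}{n-1}.
$$
By $(S2)$, $\rho_v\ge0$.

\begin{lem}\label{t.basic}
Let $F$ be a function on a graph with a $(k,n)$-splitting.
\begin{itemize}
\item[(a)] We have
\begin{equation}\label{e.exact}
Q_n(F)=p\,Q_n(g)+q\,Q_{n-1}(f)+\frac1{n|X|}\sum_{v\in T}\rho_v
-\frac{kq}{\sigma}\Delta^2 .
\end{equation}
\item[(b)] Suppose that $r_v\ge0$ and $Y_v^2\le r_v\rho_v$ for all $v\in T$,
and that $R:=\sum r_v>0$. Then, for $\theta=nR/(k|B|)$,
\begin{equation}\label{e.theta}
Q_n(F)\ge p\,Q_n(g)+q\,Q_{n-1}(f)
+kq\left(\frac{(\Delta+u)^2}{\theta}-\frac{\Delta^2}{\sigma}\right).
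\end{equation}
\item[(c)] Inequality (\ref{e.theta}) always holds with $\theta=n$.
\end{itemize}
\end{lem}

\pf
For each $v\in T$,
$$
\sum_{\{w,w'\}\subseteq K_v}(f(w)-f(w'))^2
=d(v)\sum_{w\in K_v}(g(v)-f(w))^2-Y_v^2,
$$
and therefore
$$
\sum_{w\in K_v}(g(v)-f(w))^2
=\rho_v+\frac1{n-1}\sum_{\{w,w'\}\subseteq K_v}(f(w)-f(w'))^2 .
$$
Sum over $v$ and use $(S2)$. Adding the edges inside $T$ and inside $B$, we
get
$$
\EE(F)=p\,\EE(g)+\frac{n}{n-1}\,q\,\EE(f)+\frac1{|X|}\sum_v\rho_v .
$$
Also $\Var(F)=p\Var(g)+q\Var(f)+pq\Delta^2$, and $pq=kq/\sigma$. This proves
(a).

By $(S1)$ and (\ref{e.pq}),
$$
\sum_vY_v=|T|\,x\,(\bar g+u)-k|B|\bar f=k|B|(\Delta+u).
$$
Fact~\ref{f.cs} gives $\sum\rho_v\ge k^2|B|^2(\Delta+u)^2/R$, and (b)
follows.

Finally, $\sum_{w\in K_v}(g(v)-f(w))^2\ge Y_v^2/d(v)$, so that
$\rho_v\ge Y_v^2/d(v)$. We may thus take $r_v=d(v)$, and then $R=k|B|$.
\qed

\subsection{Propagation of the Remainder}

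The error term in (\ref{e.theta}) is $u$. The next lemma shows that control
of $u$ on $T$ yields a similar control on $X$.

\begin{lem}\label{t.glue}
Let $X$ have a $(k,n)$-splitting, and let $e\ge0$ be a function on $X$ with
$e|_T=d$. Let $y$ be the mean of $e|_B$, and put
$$
\delta:=x-y,\qquad \tau:=k+y=\sigma-\delta.
$$
Assume that $d$ is $(n,x\delta)$-controlled on $T$ (so that $\delta\ge0$),
and that $e|_B$ is $(n-1,\Gamma_0)$-controlled on $B$. Let $F$ satisfy
(\ref{e.theta}) for some $0<\theta\le\tau$. Then:
\begin{itemize}
\item[(a)] $Q_n(F)\ge0$, and
$$
\Cov(e,F)^2\le q\Big(\Gamma_0+\frac{k\delta\tau}{\sigma}\Big)Q_n(F).
$$
\item[(b)] Suppose that $\delta>0$, and that either $\theta<\tau$ or $d$ is
$(n,\Gamma_1)$-controlled for some $\Gamma_1<x\delta$. If $Q_n(F)=0$ then
$\Delta=0$.
\end{itemize}
\end{lem}

\pf
Let $z:=u+\delta\Delta/\sigma$. By (\ref{e.pq}),
\begin{equation}\label{e.cov}
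\Cov(e,F)=q\,\Cov(e|_B,f)+pxu+pq\,\delta\Delta=q\,\Cov(e|_B,f)+kqz .
\end{equation}
If $\delta=0$ then $u=z=0$ and $\theta\le\sigma$. Hence
$Q_n(F)\ge q\,Q_{n-1}(f)$, and (a) follows.

Assume now that $\delta>0$. The assumption on $d$ gives
\begin{equation}\label{e.g}
p\,Q_n(g)\ge \frac{p\,(xu)^2}{x\delta}=\frac{kq\,u^2}{\delta}.
\end{equation}
Since $\sigma=\delta+\tau$,
$$
\frac{u^2}{\delta}+\frac{(\Delta+u)^2}{\tau}-\frac{\Delta^2}{\sigma}
=\frac{\sigma}{\delta\tau}\,z^2 .
$$
Substituting in (\ref{e.theta}),
\begin{equation}\label{e.squares}
Q_n(F)\ge q\,Q_{n-1}(f)+\frac{kq\sigma}{\delta\tau}\,z^2
+kq\Big(\frac1\theta-\frac1\tau\Big)(\Delta+u)^2 .
\end{equation}
All three terms are nonnegative. Moreover,
$$
\big(q\,\Cov(e|_B,f)\big)^2\le q\Gamma_0\cdot q\,Q_{n-1}(f),\qquad
(kqz)^2=\frac{kq\delta\tau}{\sigma}\cdot\frac{kq\sigma}{\delta\tau}\,z^2 .
$$
Part (a) now follows from (\ref{e.cov}) and Fact~\ref{f.cs}.

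In part (b), (\ref{e.squares}) forces $z=0$. If $\theta<\tau$ it also forces
$\Delta+u=0$. Under the other assumption $u=0$, since otherwise (\ref{e.g})
would be strict. As $0<\delta<\sigma$, in both cases $\Delta=0$.
\qed

\section{Ballot Words}\label{s.ballot}

In Sections~\ref{s.ballot}--\ref{s.mult} we write $n:=a+k$. By the ballot
theorem,
$$
N(a,k):=|\PP(a,k)|=\frac{a+1}{a+k+1}\binom{2k+a}{k}.
$$
Deleting the first letter is a graph isomorphism
\begin{equation}\label{e.iso}
\PP(0,k)\cong\PP(1,k-1)\qquad(k\ge1).
\end{equation}

\subsection{The First Letter}

For $a\ge1$ and $w\in\PP(a,k)$, let $h(w)$ be the number of letters $D$ in
the shortest prefix of $w$ which ends at height $1$. In particular, $h=0$ if
$a=1$.

Let $a,k\ge1$. Let $T$ and $B$ consist of the words in $\PP(a,k)$ beginning
with $U$ and with $D$, respectively. Deleting the first letter, we identify
$$
T=\PP(a+1,k-1),\qquad B=\PP(a-1,k).
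$$

\begin{lem}\label{t.first}
This is a $(k,n)$-splitting of $\PP(a,k)$, with $d=h$.
\end{lem}

\pf
The words $Uv$ and $Dw$ are adjacent exactly when $w$ is obtained from $v$ by
turning one $D$ into $U$. Before this letter the path of $w$ runs two units
below the path of $v$, and after it the two paths coincide.

Thus any of the $k$ letters $U$ of a word $w\in B$ may be turned into $D$,
which is $(S1)$. A letter $D$ of $v\in T$ may be turned into $U$ if and only
if $v$ has not reached height $1$ before this letter. So $d(v)=h(v)\ge1$. The
word $v$ has $n$ letters $D$ and the last of them is not counted, so
$h(v)\le n-1$.

Two words of $K_v$ clearly differ by one exchange. Conversely, an edge of $B$
lies in $K_v$ exactly when $v$ is obtained by writing $D$ in both of the
exchanged positions, and this word belongs to $T$.
\qed

Consequently
\begin{equation}\label{e.sumh}
\sum_{v\in\PP(a+1,k-1)}h(v)=k\,N(a-1,k),\qquad
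x=\frac{a(a+k+1)}{a+2}.
\end{equation}
Suppose that $a\ge2$. Then $h(Uv)=h(v)$ and $h(Dw)=1+h(w)$, so we may take
$e=h$ in Lemma~\ref{t.glue}. By (\ref{e.sumh}) with $(a-2,k+1)$ in place of
$(a,k)$, and trivially for $a=2$, we have $y=1+(a-2)(a+k)/a$. Hence
\begin{equation}\label{e.values}
\begin{array}{c}
\displaystyle
\sigma=\frac{(a+1)(2k+a)}{a+2},\qquad
\tau=\frac{(a-1)(2k+a)}{a},\\[12pt]
\displaystyle
\delta=\frac{2(2k+a)}{a(a+2)},\qquad
q=\frac{a(a+k+1)}{(a+1)(2k+a)}.
\end{array}
\end{equation}
Define
$$
\Gamma(a,k):=\frac{2(2k+a+1)(a+k+1)}{(a+1)^2}.
$$

\begin{lem}\label{t.ident}
For $a\ge2$ and $k\ge1$:
\begin{itemize}
\item[(a)] $\Gamma(a+1,k-1)=x\delta$;
\item[(b)] $q\big(\Gamma(a-1,k)+k\delta\tau/\sigma\big)=\Gamma(a,k)$;
\item[(c)] $\tau-n=\big((k-1)(a-2)-2\big)/a$.
\end{itemize}
\end{lem}

\pf
Parts (a) and (c) are immediate from (\ref{e.sumh}) and (\ref{e.values}).
For (b),
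$$
\Gamma(a-1,k)+\frac{k\delta\tau}{\sigma}
=\frac{2(2k+a)}{a^2}\Big(a+k+\frac{k(a-1)}{a+1}\Big)
=\frac{2(2k+a)(2k+a+1)}{a(a+1)},
$$
and it remains to multiply by $q$.
\qed

\subsection{Two Eigenfunctions}

For Dyck words the following construction appears in~\cite{NT}.

\begin{lem}\label{t.eigen}
Let $a,k\ge1$, and let $\ell=2k+a$ be the length of the words in $\PP(a,k)$.
\begin{itemize}
\item[(a)] $\psi':=\chi_{\ell-2}-\chi_{\ell-1}$ is an eigenfunction of $L$
with eigenvalue $n$.
\item[(b)] If $a=1$ then so is $\psi:=\chi_1-\chi_2$.
\end{itemize}
\end{lem}

\pf
(a) Every word ends with $DDD$, $UDD$ or $DUD$, and the last two endings do
occur. Exchanging positions $\ell-2$ and $\ell-1$ is an automorphism, under
which $\psi'$ and $L\psi'$ are odd. It therefore suffices to evaluate
$L\psi'$ at a word ending with $UDD$. The passage to $DUD$ contributes $2$.
Exchanging this $U$ with any of the $n-2$ earlier letters $D$ raises the
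path, so it is allowed, and contributes $1$. No other allowed exchange
changes $\psi'$.

(b) Every word begins with $UU$, $UD$ or $DU$. In the same way, the value of
$L\psi$ at a word beginning with $UD$ is $2+(k-1)=n$.
\qed

\section{The Spectral Gap}\label{s.gap}

\begin{thm}\label{t.main}
Let $a,k\ge1$.
\begin{itemize}
\item[{\bf (i)}] $Q_n\ge0$ on $\PP(a,k)$.
\item[{\bf (ii)}] If $a,k\ge2$ then $h$ is $(n,\Gamma(a,k))$-controlled on
$\PP(a,k)$; that is,
$$
\Var(F)+\frac{\Cov(h,F)^2}{\Gamma(a,k)}\le\frac{\EE(F)}{n}
\qquad(\forall F).
$$
\end{itemize}
\end{thm}

Together with Lemma~\ref{t.eigen}(a) and (\ref{e.iso}), this gives

\begin{cor}\label{t.gap}
If $a\ge0$, $k\ge1$ and $a+k\ge2$, then $\gap(\PP(a,k))=a+k$.
\end{cor}

Theorem~\ref{t.main} will be proved by induction on the length $2k+a$. The
graph $\PP(a,1)$ is complete on $n$ vertices, so $Q_n=0$ there. The case
$k=2$, $a\ge2$ is Proposition~\ref{t.base} in the Appendix. The remaining
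cases are treated in the three subsections below. In each of them we use the
splitting of Lemma~\ref{t.first}. By the induction hypothesis and
(\ref{e.iso}), $Q_n\ge0$ on $T$ and $Q_{n-1}\ge0$ on $B$.

\subsection{Height One}

Let $a=1$ and $k\ge2$. By (\ref{e.exact}), $Q_n(F)\ge0$ whenever $\Delta=0$.
The eigenfunction $\psi$ is nonnegative on $T$ and equals $-1$ on $B$, so its
own value of $\Delta$ is not zero. Hence for every $F$ there is a scalar $t$
such that $F+t\psi$ has $\Delta=0$. Since $L\psi=n\psi$,
$$
Q_n(F)=Q_n(F+t\psi)\ge0 .
$$

\subsection{Height at Least Three}\label{s.high}

Let $a\ge3$ and $k\ge3$. By Lemma~\ref{t.ident}(c), $n\le\tau$. By the
induction hypothesis and Lemma~\ref{t.ident}(a), $d$ is
$(n,x\delta)$-controlled on $T$. Likewise, the restriction of $h$ to $B$ is
$(n-1,\Gamma(a-1,k))$-controlled. Apply Lemma~\ref{t.glue}(a) with $e=h$ and
$\theta=n$. By Lemma~\ref{t.ident}(b), the resulting constant is exactly
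$\Gamma(a,k)$.

\subsection{Height Two}\label{s.two}

Let $a=2$ and $k\ge3$. Here
$$
n=k+2,\quad \tau=k+1,\quad \delta=\frac{k+1}2,\quad
\sigma=\frac{3(k+1)}2,\quad q=\frac{k+3}{3(k+1)} .
$$
Since $\tau<n$, the choice $\theta=n$ is no longer allowed, and we use a
symmetry instead. Any arrangement of the first three letters, other than
$DDD$, stays at nonnegative height. Thus the symmetric group $S_3$, permuting
the first three positions, acts on $\PP(2,k)$ by automorphisms. Let $V$ be
the space of invariant functions and $W$ its orthogonal complement. Both
spaces are $L$-invariant, and they are orthogonal with respect to $Q_n$.

\begin{lem}\label{t.sym}
Every $F\in V$ satisfies (\ref{e.theta}) with some $0<\theta<\tau$.
Consequently $Q_n(F)\ge0$, and
$$
\Cov(h,F)^2\le\frac{k(k+3)}9\,Q_n(F).
$$
\end{lem}

\pf
The difference $g(v)-f(w)$ vanishes if $w$ is obtained from $v$ by changing
one of its first two letters. We choose the numbers $r_v$ of
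Lemma~\ref{t.basic}(b) according to these two letters of $v\in\PP(3,k-1)$.

If $v$ begins with $DD$ then $d(v)=2$ and $Y_v=0$. Take $r_v=0$.

If $v=UDv'$ or $v=DUv'$, with $v'\in\PP(3,k-2)$, then $d(v)=1+h(v')$, and one
of the terms of $Y_v$ is zero. Hence
$$
\rho_v\ge\left(\Big(1-\frac{d(v)}{k+1}\Big)\frac1{d(v)-1}
+\frac1{k+1}\right)Y_v^2=\frac{k\,Y_v^2}{(k+1)\,h(v')}.
$$
Take $r_v=(k+1)h(v')/k$.

If $v=UUv'$, with $v'\in\PP(5,k-3)$, take $r_v=d(v)=h(v')$.

By (\ref{e.sumh}),
$$
R=\frac{2(k+1)(k-1)}{k}\,N(1,k-1)+(k-2)\,N(3,k-2).
$$
Now $|B|=N(1,k)$, and
$$
\frac{N(1,k-1)}{N(1,k)}=\frac{k+2}{2(2k+1)},\qquad
\frac{N(3,k-2)}{N(1,k)}=\frac{k-1}{2k+1}.
$$
Therefore
$$
\frac{R}{|B|}=k-1+\frac{2(k-1)}{k(2k+1)}<k-1+\frac2{k+2}
=\frac{k(k+1)}{k+2}.
$$
This says that $\theta=nR/(k|B|)<k+1=\tau$.

By induction, $d$ is $(n,x\delta)$-controlled on $T$. The function $h$ is
constant on $B$, so Lemma~\ref{t.glue}(a) applies with $\Gamma_0=0$. The
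constant it gives is $qk\delta\tau/\sigma=k(k+3)/9$.
\qed

\begin{lem}\label{t.odd}
All the eigenvalues of $L$ on $W$ are at least $n+\frac13$.
\end{lem}

\pf
An eigenspace of $L$ in $W$ is a representation of $S_3$ without invariant
vectors. The conjugates of the transposition $(1,2)$ generate $S_3$, so this
eigenspace contains a nonzero function which is odd under $(1,2)$.

An odd function $G$ vanishes on words beginning with $UU$ or $DD$, and is
determined by its values on the set $\Omega$ of words beginning with $UD$. A
word in $\Omega$ has just one neighbor beginning with $DU$, namely its image
under $(1,2)$. Thus
$$
(LG)(w)=(\deg w+1)\,G(w)-\sum_{w'\sim w,\ w'\in\Omega}G(w')
\qquad(w\in\Omega),
$$
and Fact~\ref{f.pf} is applicable. Let $G$ be the odd function which equals
$4$ on words beginning with $UDD$, and $3$ on words beginning with $UDU$.
Exchanges which do not involve the first three positions contribute nothing
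to $LG$.

Let $w$ begin with $UDD$. Its first letter can be exchanged only with the
second or the third, contributing $8$ and $4$, respectively. Each of the
$k-1$ other letters $U$ can be exchanged with the second letter, contributing
$4$, or with the third, contributing $1$. So
$$
(LG)(w)=12+5(k-1)=4n+k-1\ge4\big(n+\tfrac13\big).
$$

Let $w=UDUv'$, where $v'\in\PP(3,k-2)$, so that $h(v')\ge2$. The second
letter can be exchanged with the first, contributing $6$, or with any of the
$k-1$ other letters $U$, contributing $3$. The first letter can be exchanged
with $h(v')$ letters of $v'$, each contributing $3$. So can the third letter,
each time contributing $-1$. So
$$
(LG)(w)=6+3(k-1)+2h(v')\ge3\big(n+\tfrac13\big).
$$
\qed

\begin{cor}\label{t.W}
For $F\in W$,
$$
\Cov(h,F)^2\le\frac{(k+2)(k+3)}3\,Q_n(F).
$$
\end{cor}

\pf
By Lemma~\ref{t.first}, $L\chi_1$ equals $h$ on $T$ and $-k$ on $B$. Since
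$h=1$ on $B$,
$$
h=L\chi_1+(k+1)(1-\chi_1).
$$
Let $\xi$ be the projection of $\chi_1$ to $W$. Then $h_W=(L-n)\xi+\xi$, and
by Lemma~\ref{t.odd},
\begin{align*}
\langle h_W,(L-n)^{-1}h_W\rangle
&=\langle\xi,(L-n)\xi\rangle+2\langle\xi,\xi\rangle
+\langle\xi,(L-n)^{-1}\xi\rangle\\
&\le n\,Q_n(\xi)+5\langle\xi,\xi\rangle .
\end{align*}
Here $\langle\xi,\xi\rangle\le\Var(\chi_1)\le\frac14$. Since $Q_n\ge0$ on $V$,
$$
n\,Q_n(\xi)\le n\,Q_n(\chi_1)=kq-npq
=\frac{k(k-1)(k+3)}{9(k+1)^2}\le\frac{k+3}9 .
$$
For $k\ge3$ we have $\frac{k+3}9+\frac54\le\frac{k+3}3$. Now apply
Fact~\ref{f.dual}.
\qed

Decompose an arbitrary $F$ into its components in $V$ and $W$. By
Lemmas~\ref{t.sym} and~\ref{t.odd}, $Q_n(F)\ge0$. By Lemma~\ref{t.sym},
Corollary~\ref{t.W} and Fact~\ref{f.cs}, $h$ is controlled with the constant
$$
\frac{k(k+3)}9+\frac{(k+2)(k+3)}3=\frac{2(2k+3)(k+3)}9=\Gamma(2,k).
$$
This was the last case of Theorem~\ref{t.main}.
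\qed

\section{The Eigenspace}\label{s.mult}

\begin{thm}\label{t.mult}
Let $k\ge2$. The eigenspace of $L$ on $\PP(a,k)$ for the eigenvalue $n$ has
the basis $\{\psi'\}$ if $a\ge2$, and the basis $\{\psi,\psi'\}$ if $a=1$.
\end{thm}

By (\ref{e.iso}), the case $a=1$ is Theorem~\ref{m.mult}.

\medskip

\pf
Let $Z(a,k)$ be the space of zeros of $Q_n$. It contains the constants and
the functions listed, and these are linearly independent. We have to show
that $\dim Z(a,k)\le2$ for $a\ge2$, and that $\dim Z(1,k)\le3$.

We claim that $F\mapsto g$ embeds $\{F\in Z(a,k)\,|\,\Delta=0\}$ in
$Z(a+1,k-1)$. Indeed, $Q_n(g)=0$ by (\ref{e.exact}). If $g=0$ then
$\bar f=0$, and
$$
nq\Var(f)=\EE(F)=q\,\EE(f)+kq\Var(f)\ge(n-1+k)\,q\Var(f).
$$
Since $k\ge2$, this gives $f=0$.

Let $a\ge2$. For $k=2$ use Proposition~\ref{t.base}. For $k\ge3$, every
$F\in Z(a,k)$ has $\Delta=0$ by Lemma~\ref{t.glue}(b), whose assumptions are
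verified as follows. If $a=2$ then $F\in V$ by Lemma~\ref{t.odd}, and
$\theta<\tau$ by Lemma~\ref{t.sym}. If $a\ge3$ and $(a,k)\ne(3,3)$ then
$\theta=n<\tau$. If $(a,k)=(3,3)$ then $T=\PP(4,2)$, and
Proposition~\ref{t.base} supplies a constant smaller than $x\delta$. Hence
$\dim Z(a,k)\le2$, by induction on $k$.

For $a=1$ and $k\ge3$ the claim gives
$\dim Z(1,k)\le1+\dim Z(2,k-1)=3$. Finally, $\PP(1,2)$ is a wheel with four
spokes, whose eigenvalues are $0,3,3,5,5$.
\qed

\section{Steep Boundaries}\label{s.steep}

Parts (a) and (b) of Lemma~\ref{t.ident} have analogues which require no
product formula for the number of words. We use them to prove
Theorem~\ref{m.steep}.

Let $c=(c_0,\dots,c_k)$, where $k\ge0$ and $0\le c_0\le\dots\le c_k=l$. Put
\begin{align*}
X(c)&:=X_l(c_1,\dots,c_k),\\
X'(c)&:=X_{l-1}(c_0-1,c_1-1,\dots,c_k-1),\\
X''(c)&:=X_{l-2}(c_0-2,c_0-2,c_1-2,\dots,c_k-2),
\end{align*}
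where a set with a negative parameter is empty. For $w\in X(c)$, let $e_c(w)$
be the number of ways to turn one $D$ of $w$ into $U$ so as to get a word in
$X'(c)$. Each of the first $c_0$ letters $D$ may be used, so
$c_0\le e_c\le l$. Conversely, turning any $U$ of a word in $X'(c)$ into $D$
gives a word in $X(c)$. Thus $\bar e_c=(k+1)|X'(c)|/|X(c)|$. Define
$$
\Gamma_c:=\bar e_c(\bar e_c-1)-(k+1)(k+2)\frac{|X''(c)|}{|X(c)|}.
$$
If $c_0=0$ then $e_c=0$ and $\Gamma_c=0$.

\begin{df}
The sequence $c$ is {\em steep} if $c_0\ge1$ and $c_i+k-i\ge l+1$ for
$0\le i<k$.
\end{df}

A sequence as in Theorem~\ref{m.steep} becomes steep when we set $c_0:=c_1$.
That theorem is therefore contained in the following result.

\begin{pro}\label{t.steep}
If $c$ is steep then $\Gamma_c\ge0$, and $e_c$ is
$(l+1,\Gamma_c)$-controlled on $X(c)$.
\end{pro}

\pf
Use induction on $k+l$. If $k=0$ then $X(c)$ is a single word, and
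$\Gamma_c=l(l-1)-2\binom l2=0$.

Let $k\ge1$, $c^+:=(c_1,\dots,c_k)$ and $c^-:=(c_0-1,\dots,c_k-1)$. Dividing
$X(c)$ according to the first letter gives $T=X(c^+)$ and
$B=X(c^-)=X'(c^+)$. As in Lemma~\ref{t.first}, this is a
$(k,l+1)$-splitting, with
$$
d=e_{c^+}=e_c|_T,\qquad e_c|_B=1+e_{c^-}.
$$
We apply Lemma~\ref{t.glue} with $e=e_c$. Here $y-1=(k+1)|X'(c^-)|/|B|$, and
$\tau\ge k+c_0\ge l+1$, so that $\theta=l+1$ is allowed.

The sequence $c^+$ is steep. Since $X'(c^-)\subseteq X''(c^+)$,
$$
\Gamma_{c^+}\le x(x-1)-k(k+1)\frac{|X'(c^-)|}{|T|}=x(x-1)-x(y-1)=x\delta .
$$
By induction, $d$ is $(l+1,x\delta)$-controlled.

Next, $e_{c^-}$ is $(l,\Gamma_{c^-})$-controlled on $B$. If $c_0\ge2$ this is
the induction hypothesis, because $c^-$ is steep. If $c_0=1$ we need only
$Q_l\ge0$ on $B$. Delete the zeros from $(c_1-1,\dots,c_k-1)$; they correspond
to initial letters $U$ common to all the words of $B$. If nothing remains then
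$B$ is a single word. Otherwise, repeating the first remaining entry gives a
steep sequence, to which the induction hypothesis applies.

It remains to identify the constant. Sorting by the first letter,
$|X''(c)|=|X'(c^-)|+|X''(c^-)|$. Also $\bar e_c=px+qy=q\tau$. Hence
\begin{align*}
\Gamma_c&=q\tau(q\tau-1)-q\big((k+2)(y-1)+(y-1)(y-2)-\Gamma_{c^-}\big)\\
&=q\,\Gamma_{c^-}+q\tau(q\tau-y)
=q\Big(\Gamma_{c^-}+\frac{k\delta\tau}{\sigma}\Big).
\end{align*}
This is nonnegative, and it is the constant in Lemma~\ref{t.glue}(a).
\qed

\section{Examples}\label{s.ex}

\subsection{Tableaux with Two Rows}

Read a word of $\PP(a,k)$ from right to left, and put $i$ in the first or the
second row according as the $i$-th letter read is $D$ or $U$. This is a
bijection onto the standard Young tableaux of shape $(a+k,k)$.

\begin{cor}
Let $\lambda_1\ge\lambda_2\ge1$ and $\lambda_1\ge2$. Join two standard
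tableaux of shape $(\lambda_1,\lambda_2)$ if their second rows have
$\lambda_2-1$ entries in common. This graph has spectral gap $\lambda_1$.
\end{cor}

\subsection{Fuss--Catalan Words}

Let $\DD_n^{(m)}$ be the set of words with $mn$ letters $U$ and $n$ letters
$D$, in which every prefix has at least $m$ times as many $U$'s as $D$'s.

\begin{cor}\label{t.fuss}
For $m\ge1$ and $n\ge2$,
$$
n\le\gap(\DD_n^{(m)})\le m(n-1)+1.
$$
\end{cor}

\pf
For $m=1$ this is Corollary~\ref{t.gap}. Let $m\ge2$. After deleting the $m$
initial letters $U$ and the final $D$, we get $X_{n-1}(c_1,\dots,c_k)$ with
$k=m(n-1)$ and $c_i=\lceil i/m\rceil$. Theorem~\ref{m.steep} gives the lower
bound. Since $c_1=1$, the proof of Lemma~\ref{t.eigen}(b) shows that
$\chi_1-\chi_2$ is an eigenfunction with eigenvalue $k+1$.
\qed

We do not know the exact value for $m\ge2$. Theorems~\ref{m.gap}
and~\ref{m.steep} also suggest the following question.

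\begin{prb}
Does Theorem~\ref{m.steep} remain true under the weaker assumption
$c_i+k-i\ge l$?
\end{prb}

\section{Appendix: Words with Two Up-Steps}\label{s.app}

The result of this section starts the induction in Section~\ref{s.gap}. Its
proof is a direct computation.

\begin{pro}\label{t.base}
Let $a\ge2$ and $n=a+2$. On $\PP(a,2)$ the eigenvalue $n$ is simple, and $h$
is $(n,\Gamma_1)$-controlled for some $\Gamma_1<\Gamma(a,2)$.
\end{pro}

\pf
Let $s:=a+1\ge3$, so that $n=s+1$. Identify a word with the pair of positions
of its letters $U$. There are $\binom s2$ {\em inner} pairs $\{i,j\}$, with
$i,j\le s$, and $2s$ {\em outer} pairs $\{i,t\}$, with $i\le s$ and
$t\in\{s+1,s+2\}$. Their total number is $N=s(s+3)/2$. Two pairs are adjacent
when they share an element. An inner pair has degree $2s$, and an outer pair
has degree $2s-1$.

The space of functions is the orthogonal sum of the following four
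$L$-invariant subspaces. Their dimensions are $s$, $2$, $2(s-1)$ and
$s(s-3)/2$.

\begin{itemize}
\item[(1)] Functions which vanish on inner pairs and satisfy
$F\{i,s+1\}=-F\{i,s+2\}=\varphi_i$. Here $L$ sends $\varphi_i$ to
$(2s+1)\varphi_i-\sum_j\varphi_j$. The eigenvalues are $n$ (once) and $2s+1$.
\item[(2)] Functions which are constant on inner pairs and on outer pairs. An
inner pair has $4$ outer neighbors, and an outer pair has $s-1$ inner
neighbors. The eigenvalues are $0$ and $s+3=n+2$.
\item[(3)] The span of the functions $F\{i,j\}=\alpha(\varphi_i+\varphi_j)$,
$F\{i,t\}=\beta\varphi_i$, where $\sum\varphi_i=0$. For fixed $\varphi$, the
operator $L-n$ acts by
$$
(\alpha,\beta)\longmapsto\big(3\alpha-2\beta,\ (s-2)(\beta-\alpha)\big).
$$
The trace is $s+1$ and the determinant is $s-2$, so $L-n$ is positive
definite here.
\item[(4)] Functions which vanish on outer pairs and satisfy
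$\sum_{j\ne i}F\{i,j\}=0$ for all $i$. The eigenvalue is $2s+2=n+(s+1)$.
\end{itemize}

Thus $Q_n\ge0$, and the eigenvalue $n$ is simple. Let $W$ be the sum of the
eigenspaces with eigenvalues larger than $n$.

Let $J:=\{s-1,s\}$. On inner pairs $h=s$, except that $h(J)=s-2$. On an outer
pair $\{i,t\}$ we have $h=s-1$ if $i\notin J$, and $h=s-2$ if $i\in J$. In
particular $h$ is orthogonal to subspace (1), so that $h_W=h-\bar h$. We
compute the contributions of the other three subspaces to
$N\langle h_W,(L-n)^{-1}h_W\rangle$.

The means of $h$ on inner and on outer pairs differ by
$(s+3)(s-2)/(s(s-1))$. So subspace (2) contributes
$$
\frac12\cdot\frac{2s\binom s2}{N}\left(\frac{(s+3)(s-2)}{s(s-1)}\right)^2
=\frac{(s+3)(s-2)^2}{s(s-1)}.
$$

The component of $h$ in (3) has $\varphi={\bf 1}_J-2/s$ and
$(\alpha,\beta)=\big(-\frac2{s-2},-1\big)$. Its preimage under $L-n$ is
$(\alpha',\beta')=\big(-\frac4{s-2},-\frac5{s-2}\big)$. The contribution is
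$$
\big((s-2)\alpha\alpha'+2\beta\beta'\big)\sum_i\varphi_i^2
=\frac{18}{s-2}\cdot\frac{2(s-2)}s=\frac{36}s .
$$

The component of $h$ in (4) is $-2$ times the projection of the indicator
function of the vertex $J$. The sum of the squares of its values is
$4\big(1-\frac2{s(s-1)}-\frac2s\big)=\frac{4(s-3)}{s-1}$, so it contributes
$4(s-3)/(s^2-1)$.

Adding up,
$$
N\langle h_W,(L-n)^{-1}h_W\rangle=s+\frac{24}s+\frac8{s+1}.
$$
On the other hand,
$$
\frac{N\,\Gamma(a,2)}{n}=\frac{(s+2)(s+3)(s+4)}{s(s+1)}
=s+8+\frac{24}s-\frac6{s+1},
$$
which is strictly larger. Neither $\Cov(h,F)$ nor $Q_n(F)$ changes when $F$
is replaced by its projection to $W$. The claim thus follows from
Fact~\ref{f.dual}.
\qed

\end{document}
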